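\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Barycenters and nonexpansive actions]{Barycenters and nonexpansive
actions of amenable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wi\'{s}nicki's fixed point theorem for nonexpansive
actions of amenable semigroups on weakly compact convex subsets of locally
convex spaces. It compares the mean square distance to an invariant measure at
two points: the barycenter and a point of the support. One application of the
Hahn--Banach theorem takes the place of fragmentability, strong compactness of
minimal sets and normal structure. We deduce the characterization of
semitopological semigroups with a left invariant mean on $WAP(S)$, and we also
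shorten the proof for weak$^{\ast}$ compact convex sets with the
Radon--Nikod\'{y}m property.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Day \cite{Da}, an invariant mean on a semigroup yields fixed
points for its continuous affine actions on compact convex sets. For
nonexpansive actions on norm compact convex sets, fixed points were obtained by
DeMarr \cite{De} in the commutative case and by Takahashi \cite{Ta1} in the
amenable case. Lau \cite{La} proved that the corresponding property of a
semitopological semigroup $S$ in locally convex spaces is equivalent to the
existence of a left invariant mean on $AP(S)$. Lau and Zhang
\cite[Theorem 3.4]{LaZh1} found an analogue for $WAP(S)$ and weakly compact
convex sets when $S$ is separable, and asked in \cite[Question 4]{LaZh2} what
happens without separability.

Wi\'{s}nicki answered this question for Banach spaces in \cite{Wi1} and for
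locally convex spaces in \cite{Wi2}. The answer comes from a general fixed point
theorem, \cite[Theorem 3.3]{Wi2}, which applies to several function spaces on
$S$ at once. The purpose of this note is to give a simpler proof of that
theorem, under the same hypotheses (see Theorem \ref{Main}).

The proof in \cite{Wi2} chooses a minimal weakly compact convex invariant set
and, inside it, a minimal weakly compact invariant set $F$. An invariant measure
shows that $S$ acts on $F$ by surjections. The main step is to prove that $F$ is
compact in the original topology. This uses Megrelishvili's theorem on the
fragmentability of weakly compact sets \cite{Me} and a counting argument of
Bartoszek \cite{Ba}. DeMarr's lemma on nondiametral points \cite[Lemma 1]{De}
then shows that $F$ is a point. In \cite{Wi1} the main step rests instead on
Grothendieck's theorem on separable supports and on a lemma of Lau and Takahashi
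\cite[Lemma 5.2]{LaTa}. The same scheme is followed by Muoi and Wong \cite{MuWo}
for more general actions. The characterization for $WAP(S)$ was also obtained by
Salame \cite{Sa}; we know that paper only from its abstract and do not compare
methods with it.

Our proof in Section 3 has no set $F$, and so needs none of these steps. Given
an invariant measure $\mu$ and a seminorm $p$, we consider
\[
\varphi(x)=\int p(x-y)^{2}\,d\mu(y).
\]
This convex function does not increase under the action, so it is constant on a
minimal convex invariant set. On the other hand, it cannot have a positive
maximum at the barycenter of $\mu$ (Lemma \ref{key}). Hence it vanishes, and the
minimal set is a point.

Several ingredients are classical. The invariant measure is constructed as in
\cite{Ta1, La, Wi2}, and the use of minimal convex invariant sets is familiar
from \cite{De, Ki}. The mean square distance goes back to Cartan's center of
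mass. In a Hilbert space the barycenter is its unique minimizer and is therefore
a fixed point; compare Takahashi \cite{Ta2}. Our contribution is the observation
that the one-dimensional variance identity, applied to a single norming
functional, is enough in every locally convex space.

For completeness, we also include the known arguments which lead from Theorem
\ref{Main} to the following results of \cite{Wi2} (the notation is explained in
Section 2):
\[
\begin{array}{rcl}
LMC(S)\text{ has a LIM} & \Rightarrow & (G),\\
LUC(S)\text{ has a LIM} & \Rightarrow & (G^{\ast}),\\
WAP(S)\text{ has a LIM} & \Leftrightarrow & (F),\\
WAP(S)\cap LUC(S)\text{ has a LIM} & \Leftrightarrow & (F^{\ast}),\\
AP(S)\text{ has a LIM} & \Leftrightarrow & (E).
\end{array}
\]
In Section 4 the same function $\varphi$ gives a short proof of
\cite[Theorem 4.2]{Wi2}, which concerns weak$^{\ast}$ compact convex sets with
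the Radon--Nikod\'{y}m property.

\section{Preliminaries}

Topological spaces, including locally convex spaces, are Hausdorff, and the sets
on which semigroups act are nonempty. Throughout, $S$ is a semitopological
semigroup, so its multiplication is separately continuous. We write
$\ell^{\infty}(S)$ for the bounded complex functions on $S$ and $C(S)$ for the
continuous ones among them, and put $L_{s}f(t)=f(st)$. Let
$Y\subset\ell^{\infty}(S)$ be a closed, translation invariant subspace which
contains the constants. A \emph{mean} on $Y$ is an element $m\in Y^{\ast}$ with
$\Vert m\Vert=m(1)=1$. It is a \emph{left invariant mean} (LIM) if
$m\circ L_{s}=m$ for all $s\in S$.

A function $f\in C(S)$ lies in $AP(S)$, respectively $WAP(S)$, when
$\{L_{s}f:s\in S\}$ is relatively norm compact, respectively relatively weakly
compact. It lies in $LUC(S)$ when $s\mapsto L_{s}f$ is norm continuous, and in
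$LMC(S)$ when $s\mapsto m(L_{s}f)$ is continuous for each multiplicative mean
$m$ on $C(S)$. Each of these spaces is closed, is translation invariant and
contains the constants.

A \emph{dynamical system} $(S,K)$ is a separately continuous left action
$(s,x)\mapsto sx=\lambda_{s}(x)$ of $S$ on a topological space $K$. For compact
$K$, the \emph{enveloping semigroup} $E(S,K)$ is the pointwise closure of
$\{\lambda_{s}:s\in S\}$ in $K^{K}$. For $f\in C(K)$ and $y\in K$ we put
$f_{y}(s)=f(sy)$, so that
\begin{equation}
L_{s}f_{y}=(f\circ\lambda_{s})_{y}.  \label{shift}
\end{equation}

Let $X$ be a locally convex space and $Q$ a family of seminorms defining its
topology. An action on $K\subset X$ is \emph{$Q$-nonexpansive} if
$p(sx-sy)\leq p(x-y)$ whenever $p\in Q$, $s\in S$ and $x,y\in K$. We use the
following properties of $S$ from \cite{LaZh1, Wi2}.

\begin{enumerate}
\item[$(G)$:] \textit{For all $X$ and $Q$, each $Q$-nonexpansive dynamical
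system $(S,(K,\mathrm{weak}))$ on a weakly compact convex set $K\subset X$ has a
point fixed by all of $S$.}

\item[$(G^{\ast})$:] \textit{The same, for jointly weakly continuous actions.}

\item[$(F)$:] \textit{The same, for actions such that all members of
$E(S,(K,\mathrm{weak}))$ are weakly continuous.}

\item[$(F^{\ast})$:] \textit{The same, for actions satisfying both of the last
two restrictions.}

\item[$(E)$:] \textit{The same, for actions such that $\{\lambda_{s}:s\in S\}$
is equicontinuous on $(K,\mathrm{weak})$.}
\end{enumerate}

We regard $X$ as a real space, which does not change its weak topology. Apart
from the Hahn--Banach, Tietze and Riesz representation theorems and Zorn's
lemma, the proof of the main theorem uses only the following textbook facts.
Closed convex sets are weakly closed, and weakly compact sets are bounded
\cite[Theorems 3.12 and 3.18]{Ru}. A Radon probability measure $\mu$ on a weakly
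compact convex set $(K,\mathrm{weak})$ has a \emph{barycenter}, that is, a point
$b\in K$ with $\ell(b)=\int\ell\,d\mu$ for all $\ell\in X^{\ast}$
\cite[Theorem 3.27]{Ru}. Finally, $\supp\mu$ has full measure and every open set
meeting it has positive measure. In particular, a nonnegative continuous
function with integral zero vanishes on $\supp\mu$.

\section{Semigroup actions on locally convex spaces}

Let $K\subset X$ be weakly compact and convex, let $\mu$ be a Radon probability
measure on $(K,\mathrm{weak})$ with barycenter $b$, and let $p$ be a continuous
seminorm. Put
\begin{equation}
\varphi(x)=\int_{K}p(x-y)^{2}\,d\mu(y),\qquad x\in X.  \label{phi}
\end{equation}
The integrand is bounded and weakly lower semicontinuous, hence integrable. The
function $\varphi$ is convex. It is also continuous, since
$|\varphi(x)^{1/2}-\varphi(x')^{1/2}|\leq p(x-x')$ by the triangle inequality in
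$L^{2}(\mu)$. Thus its sublevel sets are convex and weakly closed.

\begin{lemma}
\label{key}If $\varphi(x)\leq\varphi(b)$ for all $x\in K$, then $\varphi(b)=0$.
\end{lemma}

\begin{proof}
Since $\varphi(b)$ is the average of $p(y-b)^{2}$ over $\supp\mu$, there is
$x\in\supp\mu$ with $p(x-b)^{2}\geq\varphi(b)$. By the Hahn--Banach theorem,
there is $\ell\in X^{\ast}$ with $|\ell|\leq p$ and $\ell(x-b)=p(x-b)$. As
$\int\ell(b-y)\,d\mu(y)=0$, we have
\begin{align*}
\varphi(b)\geq\varphi(x)\geq\int\ell(x-y)^{2}\,d\mu(y)
&=\ell(x-b)^{2}+\int\ell(b-y)^{2}\,d\mu(y)\\
&\geq\varphi(b)+\int\ell(b-y)^{2}\,d\mu(y).
\end{align*}
So the weakly continuous function $y\mapsto\ell(b-y)$ vanishes on $\supp\mu$.
Taking $y=x$ gives $p(x-b)=0$, and hence $\varphi(b)=0$.
\end{proof}

This is all that is needed for the main theorem. In its statement, $C(K)$ refers
to the weak topology of $K$.

\begin{theorem}[{Wi\'{s}nicki \cite[Theorem 3.3]{Wi2}}]
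\label{Main}Let $X$ be a locally convex space with a defining family $Q$ of
seminorms, $K\subset X$ a weakly compact convex set, and $(S,(K,\mathrm{weak}))$
a $Q$-nonexpansive dynamical system. Let $Y$ be a closed, translation invariant
subspace of $\ell^{\infty}(S)$ which contains the constants and all functions
$f_{y}$ with $f\in C(K)$ and $y\in K$. If $Y$ has a LIM, then $S$ has a common
fixed point in $K$.
\end{theorem}

\begin{proof}
By Zorn's lemma, $K$ contains a minimal nonempty weakly compact convex
$S$-invariant set. By Tietze's theorem the hypotheses pass to this set, so we may
assume that it is $K$.

Fix $z\in K$ and a LIM $m$ on $Y$. The functional $f\mapsto m(f_{z})$ on $C(K)$
has norm one and takes the value $1$ at $1$, so it is given by a Radon
probability measure $\mu$. By \eqref{shift}, the image of $\mu$ under each
$\lambda_{s}$ is a Radon measure giving the same functional, and therefore equals
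$\mu$.

Let $b$ be the barycenter of $\mu$, take $p\in Q$, and define $\varphi$ by
\eqref{phi}. For $s\in S$ and $x\in K$,
\begin{equation}
\varphi(sx)=\int p(sx-sy)^{2}\,d\mu(y)\leq\int p(x-y)^{2}\,d\mu(y)=\varphi(x).
\label{decrease}
\end{equation}
Thus the weakly compact convex set $\{x\in K:\varphi(x)\leq\varphi(b)\}$ is
$S$-invariant. It contains $b$, so it equals $K$. By Lemma \ref{key},
$\varphi=0$ on $K$, whence
\[
p(x-x')\leq\varphi(x)^{1/2}+\varphi(x')^{1/2}=0,\qquad x,x'\in K.
\]
Since $p\in Q$ was arbitrary, $K$ is a single point, and this point is fixed by
$S$.
\end{proof}

The rest of this section derives the consequences listed in the introduction,
and no novelty is claimed for it. The first step is to locate the functions
$f_{y}$; see \cite[Theorem 3]{Mi}, \cite[Lemma 5.1]{LaTa},
\cite[Lemma 3.1]{La} and \cite[Lemma 3.2]{LaZh1}. We use Grothendieck's
criterion \cite{Gr}: for compact $K$, a bounded subset of $C(K)$ which is compact
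in the pointwise topology is weakly compact.

\begin{lemma}
\label{orbit}Let $(S,K)$ be a dynamical system with $K$ compact, and let
$f\in C(K)$ and $y\in K$. Then

\begin{enumerate}[(i)]
\item $f_{y}\in LMC(S)$;

\item $f_{y}\in LUC(S)$ if the action is jointly continuous;

\item $f_{y}\in AP(S)$ if $\{\lambda_{s}:s\in S\}$ is equicontinuous;

\item $f_{y}\in WAP(S)$ if all members of $E(S,K)$ are continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $V:C(K)\rightarrow C(S)$, $Vg=g_{y}$, is a bounded unital algebra
homomorphism, and $L_{s}f_{y}=V(f\circ\lambda_{s})$ by \eqref{shift}.

(i) If $m$ is a multiplicative mean on $C(S)$, then $m\circ V$ is evaluation at
some $z\in K$. So $m(L_{s}f_{y})=f(sz)$ is continuous in $s$.

(ii) Since $K$ is compact, $s\mapsto f\circ\lambda_{s}$ is norm continuous.

(iii) The set $\{f\circ\lambda_{s}:s\in S\}$ is relatively norm compact by the
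Arzel\`{a}--Ascoli theorem, and so is its image under $V$.

(iv) The set $\{f\circ T:T\in E(S,K)\}\subset C(K)$ is bounded and pointwise
compact, hence weakly compact. Its image under $V$ is weakly compact and contains
every $L_{s}f_{y}$.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{Wi2}}]
\label{G}A LIM on $LMC(S)$ implies $(G)$, and a LIM on $LUC(S)$ implies
$(G^{\ast})$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{Main} with parts (i) and (ii) of Lemma \ref{orbit}.
\end{proof}

The first equivalence in the next theorem is the answer to the question of Lau
and Zhang. The converse implications use the action of $S$ on means, as in
\cite{La, LaZh1}.

\begin{theorem}[{\cite[Theorems 3.6--3.8]{Wi2}}]
\label{WAP}Properties $(F)$, $(F^{\ast})$ and $(E)$ are equivalent to the
existence of a LIM on $WAP(S)$, on $WAP(S)\cap LUC(S)$ and on $AP(S)$,
respectively.
\end{theorem}

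\begin{proof}
Let $Y$ be one of the three spaces. If $Y$ has a LIM, the corresponding property
follows from Theorem \ref{Main} and Lemma \ref{orbit}.

For the converse, let $K\subset Y^{\ast}$ be the weak$^{\ast}$ compact convex set
of means. Since $L_{t}L_{s}=L_{st}$, the formula $sm=m\circ L_{s}$ defines an
action on $K$, whose fixed points are the left invariant means. It remains to
check that the relevant property applies to this action.

For $f\in Y$ let $O(f)$ be the weak closure of $\{f\}\cup\{L_{s}f:s\in S\}$,
which is a weakly compact subset of $Y$. Give $X=Y^{\ast}$ the topology defined
by the family $Q$ of seminorms
\[
p_{f}(m)=\sup\{|m(g)|:g\in O(f)\},\qquad f\in Y.
\]
By Krein's theorem, the closed absolutely convex hull of $O(f)$ is weakly
compact. So this topology lies between $\sigma(Y^{\ast},Y)$ and the Mackey
topology $\tau(Y^{\ast},Y)$. By the Mackey--Arens theorem, the weak topology of
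$X$ is $\sigma(Y^{\ast},Y)$. Thus $K$ is weakly compact in $X$ and each
$\lambda_{s}$ is weakly continuous. The action is $Q$-nonexpansive because
$L_{s}O(f)\subset O(f)$.

The map $s\mapsto L_{s}f$ is continuous for the pointwise topology, which agrees
with the weak topology on the weakly compact set $O(f)$. Hence $s\mapsto sm$ is
weakly continuous for each $m\in K$. Next, let
$T=\lim_{\alpha}\lambda_{s_{\alpha}}\in E(S,K)$ and $f\in Y$. If $g\in O(f)$ is a
weak cluster point of $(L_{s_{\alpha}}f)$, then $(Tm)(f)=m(g)$ for all $m\in K$.
So $T$ is weakly continuous, and $(F)$ applies.

If $Y=WAP(S)\cap LUC(S)$, the estimate
\[
|(sm-tn)(f)|\leq\Vert L_{s}f-L_{t}f\Vert+|(m-n)(L_{t}f)|,\qquad m,n\in K,
\]
gives joint continuity at $(t,n)$, so $(F^{\ast})$ applies. If $Y=AP(S)$ and
$\varepsilon>0$, then $O(f)$ has a finite $\varepsilon$-net $g_{1},\dots,g_{k}$
in norm, and
\[
\sup_{s\in S}|(sm-sn)(f)|\leq2\varepsilon+\max_{i}|(m-n)(g_{i})|,
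\qquad m,n\in K.
\]
This gives weak equicontinuity, so $(E)$ applies.
\end{proof}

\section{Semigroup actions on Banach spaces}

Lau's problem asks whether a LIM on $LUC(S)$ implies the analogue of
$(G^{\ast})$ for weak$^{\ast}$ compact convex subsets of dual Banach spaces. It
remains open; see Borzdy\'{n}ski \cite{Bor} for the case of elementary amenable
groups. The proof of Lemma \ref{key} does not carry over to this setting, because
a norming functional need not be weak$^{\ast}$ continuous.

For sets with the Radon--Nikod\'{y}m property (RNP) there is a simple
substitute. We use the following standard description
\cite[Theorem 4.2.13]{Bo}: a weak$^{\ast}$ compact convex set $K$ has the RNP if
and only if, for each nonempty weak$^{\ast}$ compact $A\subset K$, the identity
from $(A,\mathrm{weak}^{\ast})$ to $(A,\mathrm{norm})$ is continuous at some
point. In this section $C(K)$ refers to the weak$^{\ast}$ topology.

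\begin{theorem}[{\cite[Theorem 4.2]{Wi2}}]
\label{star}Let $Z$ be a Banach space, $K\subset Z^{\ast}$ a weak$^{\ast}$
compact convex set with the RNP, and $(S,(K,\mathrm{weak}^{\ast}))$ a dynamical
system which is nonexpansive in norm. Let $Y$ be a closed, translation invariant
subspace of $\ell^{\infty}(S)$ which contains the constants and all $f_{y}$ with
$f\in C(K)$ and $y\in K$. If $Y$ has a LIM, then $S$ has a common fixed point in
$K$.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{Main}, we may assume that $K$ is a minimal
weak$^{\ast}$ compact convex invariant set, and we obtain an invariant Radon
probability measure $\mu$ on $(K,\mathrm{weak}^{\ast})$. Define $\varphi$ on $K$
by \eqref{phi}, with $p$ the norm. For a finite nonempty subset $B$ of the unit
ball of $Z$, the function $h_{B}(x,y)=\max_{z\in B}|(x-y)(z)|^{2}$ is continuous
on the compact space $K\times K$. These functions increase with $B$ to
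$\Vert x-y\Vert^{2}$. Integration against a Radon measure preserves suprema of
upward directed families of nonnegative continuous functions
\cite[Proposition 7.12]{Fo}, so
\[
\varphi(x)=\sup_{B}\int h_{B}(x,y)\,d\mu(y).
\]
Hence the convex function $\varphi$ is weak$^{\ast}$ lower semicontinuous. By
\eqref{decrease} and minimality, each of its nonempty sublevel sets is $K$. Thus
$\varphi$ is a constant $c$.

Let $x$ be a point of weak$^{\ast}$-to-norm continuity of the identity on
$\supp\mu$, and let $x'\in K$. With $u(y)=\Vert x-y\Vert$ and
$v(y)=\Vert x'-y\Vert$,
\[
c=\varphi\Big(\frac{x+x'}{2}\Big)\leq\int\Big(\frac{u+v}{2}\Big)^{2}d\mu
=c-\int\Big(\frac{u-v}{2}\Big)^{2}d\mu,
\]
so $u=v$ almost everywhere. For $\varepsilon>0$, the set $\{u\leq\varepsilon\}$
contains a relative neighbourhood of $x$ in $\supp\mu$, and so has positive
measure. It therefore contains a point $y$ with $v(y)=u(y)$, which gives
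$\Vert x-x'\Vert\leq2\varepsilon$. It follows that $K=\{x\}$.
\end{proof}

Without the RNP, the weak$^{\ast}$ version of Lemma \ref{key} is false, as a
standard example shows. Let $K\subset C[0,1]^{\ast}$ be the set of probability
measures and let $\mu$ be the image of Lebesgue measure under
$t\mapsto\delta_{t}$. For $x\in K$ we have $\Vert x-\delta_{t}\Vert=2$ unless $t$
is one of the countably many atoms of $x$. Hence $\varphi=4$ throughout $K$. The
constancy of $\varphi$ alone therefore cannot settle Lau's problem.

\end{document}
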